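\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\group}{\varGamma}
\newcommand{\bundle}{E_\chi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ResX}{\mathcal{R}_{X,\chi}}
\newcommand{\ResF}{\mathcal{R}_{X_f,\chi}}
\newcommand{\ProdX}{\mathcal{P}_{X,\chi}}
\newcommand{\ProdF}{\mathcal{P}_{X_f,\chi}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
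\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ang}{\langle}{\rangle}

\title[Factorization of the Twisted Scattering Determinant]
{A Short Proof of the Factorization of the Twisted Scattering Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the factorization, due to Doll, Fedosova and Pohl, of
the relative scattering determinant of an infinite-area hyperbolic surface with
a unitary twist. We write the scattering determinant as $D(1-s)/D(s)$, where $D$
is the Fredholm determinant of a boundary value problem, and apply Hadamard's
theorem. The polynomial in the exponent turns out to have degree at most one.
The same boundary value problem determines the scattering matrix at~$1/2$.
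\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\group\subset\mathrm{PSL}(2,\R)$ be a non-elementary, finitely generated
Fuchsian group, possibly with torsion, such that $X=\group\backslash\h$ has
infinite area. Let $\chi\colon\group\to\mathrm{U}(V)$ be a finite-dimensional
unitary representation, $\bundle\to X$ the associated flat orbibundle, and
$\Delta$ the self-adjoint Laplacian on $L^2(X,\bundle)$. By
\cite[Theorem~A]{DFP1}, the resolvent
\[
 R(s) \coloneqq (\Delta-s(1-s))^{-1}\colon
 L^2_\cpt(X,\bundle)\to L^2_\loc(X,\bundle)
\]
extends meromorphically from $\Rea s>1$ to~$\C$, and the number
\[
 m_{X,\chi}(s_0)\coloneqq\rank\res_{s_0}R
\]
is finite for every $s_0\in\C$. The poles, counted with these multiplicities,
form the multiset~$\ResX$ of \emph{resonances}. Their Weierstrass product is
\[
 \ProdX(s)\coloneqq s^{m_{X,\chi}(0)}\prod_{\mu\in\ResX\setminus\{0\}}
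 E_2\Bigl(\frac s\mu\Bigr)\,,\qquad E_2(z)\coloneqq(1-z)e^{z+z^2/2}\,.
\]
The product $\ProdF$ is formed in the same way from the Dirichlet resonances of
the union $X_f$ of the funnels, which are listed in~\eqref{eq:resF}.

Let $\rho_f$ and $\rho_c$ be the boundary defining functions of the funnels and
the cusps. For $s\notin\ResX\cup\frac12\Z$, the \emph{scattering matrix}
$S_{X,\chi}(s)$ is the operator on $C^\infty(\pa_\infty X,\bundle)$ with the
following property: every $\psi$ admits a solution of $(\Delta-s(1-s))u=0$ of
the form
\begin{equation}\label{eq:defS}
 u=\rho_f^{1-s}\rho_c^{-s}u_-+\rho_f^{s}\rho_c^{s-1}u_+\,,\qquad
 u_\pm\in C^\infty(\overline X,\bundle)\,,
\end{equation}
where $u_-$ has boundary value $\psi$ and $u_+$ has boundary value
$S_{X,\chi}(s)\psi$. Let $S_{X_f,\chi}(s)$ be the corresponding operator for
$X_f$ with Dirichlet boundary conditions. The \emph{relative scattering
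determinant} is
\[
 \tau_{X,\chi}(s)\coloneqq\det\bigl(S_0(s)^{-1}S_{X,\chi}(s)\bigr)\,,\qquad
 S_0(s)\coloneqq S_{X_f,\chi}(s)\oplus(-\id)\,,
\]
where the second summand acts on the boundary values at the cusps. Our main aim
is a short proof of the following identity of meromorphic functions.

\begin{theorem}\label{thm:A}
There exists $c\in\C$ such that
\[
 \tau_{X,\chi}(s)=e^{c(2s-1)}\,\frac{\ProdX(1-s)}{\ProdX(s)}\,
 \frac{\ProdF(s)}{\ProdF(1-s)}\,.
\]
\end{theorem}

With a polynomial of degree at most~$4$ in the exponent, this is the main
theorem of Doll--Fedosova--Pohl \cite[Theorem~A]{DFP2}. Their proof follows the
one of Guillop\'e--Zworski \cite[Proposition~3.7]{GZ} for trivial~$\chi$. In the
untwisted case, Borthwick \cite[Proposition~3.1]{Bor12} lowered the degree
to~$2$ by adding a further estimate to that proof. The scattering determinant
enters the factorization of the Selberg zeta function by
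Borthwick--Judge--Perry~\cite{BJP} and its twisted version by
Doll--Pohl~\cite{DP}.

Our argument also recovers the second main theorem of~\cite{DFP2}.

\begin{theorem}\label{thm:B}
The scattering matrix extends holomorphically to $s=1/2$, and
$P\coloneqq\frac12\bigl(S_{X,\chi}(\frac12)+\id\bigr)$ is an orthogonal
projection of rank $m_{X,\chi}(1/2)$. Its range consists of the smooth sections
fixed by $S_{X,\chi}(1/2)$.
\end{theorem}

The proofs in \cite{GZ,DFP2} compare the poles of the scattering matrix with the
resonances and then estimate $\tau_{X,\chi}$, which requires a bound for the
continued resolvent. We estimate neither of these. Instead, we replace the ends
of~$X$ by an explicit boundary condition. This gives a family $A(s)$ on a fixed
Hilbert space whose regularized determinant $D(s)$ has three properties:
\begin{enumerate}
\item $\tau_{X,\chi}(s)=D(1-s)/D(s)$, by Green's formula;
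\item $\ProdF D$ is entire with zero multiset $\ResX$, because resonant states
are real-analytic;
\item $\ProdF D$ has order at most~$2$, by the Stirling formula and the
Poincar\'e inequality.
\end{enumerate}
Theorem~\ref{thm:A} then follows from Hadamard's theorem. From the scattering
theory in \cite{DFP1,DFP2} we use only what is needed to state the theorems,
namely the continuation of~$R$ and the defining property~\eqref{eq:defS}. In
particular, we do without the structure theorem for the resolvent kernel,
pseudodifferential operators, Carleman estimates, the minimum modulus theorem
and the upper bound on the number of resonances. Eigenvalues and the points
$\frac12-\N$ need no separate treatment.

The tools are well known. Removing the constant terms in the cusps goes back to
Lax--Phillips~\cite{LP} and Colin de Verdi\`ere~\cite{CdV}, and the resulting
splitting is a black box in the sense of Sj\"ostrand--Zworski~\cite{SZ}.
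Scattering matrices were expressed through Dirichlet-to-Neumann maps by
Behrndt--Malamud--Neidhardt~\cite{BMN} and, for finite-area surfaces with cusps,
by Levitin--Strohmaier~\cite{LS}. Property~(1) is modeled on the classical
formula for a scattering determinant as a quotient of perturbation determinants
\cite[Chapter~8]{Yaf}. On geometrically finite graphs,
Arends--Peterson--Weich~\cite{APW} detect resonances by a finite determinant on
the compact core.

\subsubsection*{Structure of this article}
Section~\ref{sec:prelims} fixes notation and recalls some facts on determinants.
Section~\ref{sec:model} contains the calculations in the ends. In
Section~\ref{sec:resolvent} we construct $A(s)$ and compare its inverse with the
resolvent. Both theorems are proved in Section~\ref{sec:det}.

\section{Preliminaries and Notation}\label{sec:prelims}

We write $\ang z\coloneqq(1+\abs z^2)^{1/2}$. Constants implied by $\lesssim$
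may depend on $X$, on $\chi$ and on the parameters shown as subscripts. The
Schatten classes are denoted by~$\cS_p$ and their norms by $\norm\cdot_p$.

\subsection{Ends and Fourier modes}
We have $X=K\sqcup X_f\sqcup X_c$, where $K$ is a compact orbifold with boundary
and non-empty interior, $X_f\neq\emptyset$ is a finite union of funnels, and
$X_c$ is a finite union of cusps (see \cite[Section~3.2]{DFP1}). Each end is
a cylinder $(0,\infty)_r\times(\R/\ell\Z)_x$ with metric $dr^2+h(r)^2dx^2$. In
a funnel, $h=\cosh r$, $\rho_f=1/\cosh r$ and $\rho_c=1$. In a cusp, $\ell=1$,
$h=\rho_c=e^{-r}$ and $\rho_f=1$.

Diagonalizing the holonomy around each end, we obtain an orthonormal basis
$(e_j)$ of $L^2(\pa K,\bundle)$ such that each $e_j$ is supported on one
boundary circle and satisfies $-\pa_x^2e_j=\kappa_j^2e_j$. On a circle of
length~$\ell$, each eigenvalue $e^{2\pi i\vartheta}$ of the holonomy contributes
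the frequencies $\kappa_j=2\pi\abs{k+\vartheta}/\ell$, $k\in\Z$. Hence
\begin{equation}\label{eq:count}
 \#\{j: t\le\kappa_j\le t+1\}\lesssim1\qquad\text{for $t\ge0$}\,.
\end{equation}
In the ends we expand sections as $u=\sum_ju_j(r)e_j(x)$. There the equation
$(\Delta-s(1-s))u=0$ becomes
\begin{equation}\label{eq:ode}
 -h^{-1}(hu_j')'+\kappa_j^2h^{-2}u_j=s(1-s)u_j\,.
\end{equation}
Let $J$ consist of all funnel indices and of the cusp indices with $\kappa_j=0$.
The basis $(e_j)_{j\in J}$ identifies $L^2(\pa_\infty X,\bundle)$ with
$\ell^2(J)$, and smooth sections with rapidly decreasing sequences.

\subsection{Determinants}
We refer to \cite[Chapters~3 and~9]{Simon} for the Fredholm determinant and for
$\det_2(\id+C)=\prod_k(1+\lambda_k)e^{-\lambda_k}$, where the $\lambda_k$ are
the eigenvalues of $C\in\cS_2$.

\begin{lemma}\label{lem:detbound}
Let $1\le p\le2$, $Z\in\cS_p$ and $B\in\cS_1$. Then
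$e^Z(\id-Z+B)\in\id+\cS_1$ and
\[
 \log\abs[\big]{\det\bigl(e^Z(\id-Z+B)\bigr)}\le\norm B_1+2\norm{B-Z}_p^p\,.
\]
\end{lemma}

\begin{proof}
The first claim holds because $e^z(1-z)-1$ is divisible by~$z^2$. The
determinant equals $e^{\Tr B}\det_2(\id-Z+B)$, as is clear for $Z$ of finite
rank and follows in general by continuity. Now use
$\abs{(1+z)e^{-z}}\le\exp(2\abs z^p)$ and Weyl's inequality
$\sum_k\abs{\lambda_k}^p\le\norm C_p^p$.
\end{proof}

Let $F$ be an operator-valued function, meromorphic near~$s_0$, with principal
part $\sum_{k\ge0}F_k(s-s_0)^{-k-1}$. We let $\deg_{s_0}F$ be the dimension of
the space of principal parts of $F(s)v(s)$, where $v$ ranges over the
holomorphic vector-valued germs at~$s_0$. This is the \emph{local McMillan
degree} of systems theory. It does not change when $F$ is multiplied on either
side by a holomorphic invertible family. Expanding $v$ in its Taylor series
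shows that it is the rank of a block Hankel matrix,
\begin{equation}\label{eq:hankel}
 \deg_{s_0}F=\rank\,(F_{k+l})_{k,l\ge0}\,.
\end{equation}
The next lemma is a special case of the theory of Gohberg--Sigal~\cite{GS}.

\begin{lemma}\label{lem:GS}
Let $F-\id$ be meromorphic near~$s_0$ with values in~$\cS_1$. Suppose that all
$F_k$ have finite rank and that $\det F\not\equiv0$. Then
\[
 \ord_{s_0}\det F=\deg_{s_0}F^{-1}-\deg_{s_0}F\,.
\]
\end{lemma}

\begin{proof}
Split the Hilbert space as $H_1\oplus H_1^\perp$, where $H_1$ is
finite-dimensional and contains the ranges of all $F_k$ and~$F_k^*$. Then only
the block $F_{11}$ can have a pole. If $H_1$ is large enough, then $F_{22}$ is
invertible near~$s_0$, and
\begin{equation}\label{eq:schur}
 F=\begin{pmatrix}\id&F_{12}F_{22}^{-1}\\0&\id\end{pmatrix}
 \begin{pmatrix}F_{11}-F_{12}F_{22}^{-1}F_{21}&0\\0&\id\end{pmatrix}
 \begin{pmatrix}\id&0\\F_{21}&F_{22}\end{pmatrix}.
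\end{equation}
The outer factors are holomorphic and invertible, so we may suppose that $F$ is
a finite matrix. By the Smith normal form over the ring of holomorphic germs, we
may further suppose that $F=\diag((s-s_0)^{k_i})$ with $k_i\in\Z$. Then both
sides equal $\sum_ik_i$.
\end{proof}

We use Hadamard's theorem in the following form \cite[Chapter~2]{Boas}. An
entire function $F\not\equiv0$ of order at most~$2$ equals $e^{q_0}$ times the
(convergent) Weierstrass product over its zeros formed with~$E_2$, where $q_0$
is a polynomial of degree at most~$2$. Conversely, such a product has order at
most~$2$ if it has $O(t^2)$ zeros in $\{\abs s\le t\}$.

\section{The Scattering Matrix for the Model Ends}\label{sec:model}

For $j\in J$ we recall the outgoing solution $w_j(s;r)$ of~\eqref{eq:ode}
(compare \cite[Chapter~5]{Bor16} and \cite[Section~4]{DFP1}) and compute the two
meromorphic functions
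\[
 \beta_j(s)\coloneqq\frac1{w_j(s;0)}\,,\qquad
 n_j(s)\coloneqq-\frac{\pa_rw_j(s;0)}{w_j(s;0)}\,.
\]

\subsection{Model funnel}
Set $a_\pm\coloneqq(s\pm i\kappa_j)/2$. In the variable $\rho_f^2$,
equation~\eqref{eq:ode} is hypergeometric, with the solution
\[
 w_j(s;r)\coloneqq\rho_f^s\,{}_2F_1\bigl(a_+,a_-;s+\tfrac12;\rho_f^2\bigr)\,.
\]
Since $1-\rho_f^2=\tanh^2r$, the connection formula \cite[15.8.4]{DLMF} gives
\[
 \frac{w_j(s;r)}{\sqrt\pi\,\Gamma(s+\frac12)}
 =\frac1{\Gamma(a_++\frac12)\Gamma(a_-+\frac12)}
 -\frac{2r}{\Gamma(a_+)\Gamma(a_-)}+O(r^2)
\]
as $r\to0$. With $g(z)\coloneqq\Gamma(z+\frac12)/\Gamma(z)$ we obtain
\begin{equation}\label{eq:funnel}
 \beta_j(s)=\frac{\Gamma(a_++\frac12)\Gamma(a_-+\frac12)}
 {\sqrt\pi\,\Gamma(s+\frac12)}\,,\qquad n_j(s)=2g(a_+)g(a_-)\,.
\end{equation}
The factors $g(a_\pm)$ have zeros only where $\Rea s$ is even and poles only
where $\Rea s$ is odd, so nothing cancels. Thus the poles of the~$n_j$, counted
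with their orders, form the multiset
\begin{equation}\label{eq:resF}
 \ResF=\bigcup_j\bigcup_\pm\,(-1-2\N_0\pm i\kappa_j)\,,
\end{equation}
where $j$ ranges over the funnel indices. This is the multiset of funnel
resonances that defines $\ProdF$ in~\cite{DFP2}. We write $m_{X_f,\chi}$ for its
multiplicity function. By~\eqref{eq:count}, $\ProdF$ has order at most~$2$.

\subsection{Model cusp}
For a cusp index $j\in J$ we set
\[
 w_j(s;r)\coloneqq\rho_c^{s-1}=e^{(1-s)r}\,,\qquad\text{so that}\qquad
 \beta_j(s)=1\,,\quad n_j(s)=s-1\,.
\]

\subsection{Common properties}
In both types of ends, the Wronskian
\[
 h\,\bigl(w_j(s)\,\pa_rw_j(1-s)-w_j(1-s)\,\pa_rw_j(s)\bigr)
\]
is independent of~$r$ and tends to $2s-1$ as $r\to\infty$. Hence $w_j(s)$ and
$w_j(1-s)$ span the solutions of~\eqref{eq:ode} if $s\notin\frac12\Z$, and
evaluation at $r=0$ yields
\begin{equation}\label{eq:wronski}
 n_j(s)-n_j(1-s)=(2s-1)\beta_j(s)\beta_j(1-s)\,.
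\end{equation}
The solution $w_j(1-s)-\beta_j(s)\beta_j(1-s)^{-1}w_j(s)$ vanishes at $r=0$.
Since $\beta_j=1$ in the cusps, it follows that
\begin{equation}\label{eq:S0}
 S_0(s)=-\diag\bigl(\beta_j(s)/\beta_j(1-s)\bigr)_{j\in J}\,.
\end{equation}
By the Stirling formula, $\abs{\beta_j(s)}$ is comparable to
$\ang{\kappa_j}^{\Rea s}e^{-\pi\kappa_j/2}$, locally uniformly for
$s\notin\ResF\cup(\frac12-\N)$. For these~$s$, the family
$\beta(s)\coloneqq\diag(\beta_j(s))$ is therefore holomorphic with values
in~$\cS_1$, and it maps $\ell^2(J)$ to smooth sections. Moreover, $S_0(s)$ is
holomorphic near $1/2$ as an operator on smooth sections, with $S_0(1/2)=-\id$.

\begin{lemma}\label{lem:stirling}
Let $\delta>0$. For all $j\in J$ and all $s\in\C$ at distance at least~$\delta$
from the poles of~$n_j$ we have
\[
 \abs{n_j(s)-\kappa_j}\lesssim_\delta\ang s^2\ang{\kappa_j}^{-1}\,.
\]
\end{lemma}

\begin{proof}
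This is clear in the cusps. Let $j$ be a funnel index and $\kappa=\kappa_j$. By
the Stirling formula \cite[5.11.13]{DLMF},
\begin{equation}\label{eq:g}
 g(z)=z^{1/2}\Bigl(1-\frac1{8z}+O(\abs z^{-2})\Bigr)
 \qquad\text{for $\abs{\arg z}\le\tfrac{2\pi}3$, $\abs z\ge\tfrac14$}\,.
\end{equation}
If $\kappa\ge2\ang s$, then $a_\pm$ lie in this region and
$\abs{a_\pm}\ge\kappa/4$. Hence
\[
 n_j(s)=\kappa\Bigl(1+\frac{s^2}{\kappa^2}\Bigr)^{1/2}
 \Bigl(1-\frac s{8a_+a_-}+O(\kappa^{-2})\Bigr)
 =\kappa+O\bigl(\ang s^2\kappa^{-1}\bigr)\,.
\]
Suppose that $\kappa<2\ang s$. We have $\abs{g(z)}\lesssim_\delta\ang z^{1/2}$
whenever $z$ has distance at least $\delta/2$ from the poles of~$g$. This
follows from~\eqref{eq:g} for $\Rea z\ge1/4$, and then from the reflection
formula $g(z)=\tan(\pi z)\,g(\frac12-z)$ for $\Rea z\le1/4$. Thus
$\abs{n_j(s)-\kappa}\lesssim_\delta\ang s\lesssim\ang s^2\ang\kappa^{-1}$.
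\end{proof}

\section{Analysis of the Resolvent}\label{sec:resolvent}

For $u\in L^2_\loc(X,\bundle)$ let $\Pi u$ be obtained from~$u$ by deleting, in
the ends, all modes with $j\in J$. Thus $\Pi u$ equals $u$ on~$K$, vanishes
on~$X_f$, and equals $u$ minus its constant terms on~$X_c$. We set
$\cL\coloneqq\Pi L^2(X,\bundle)$ and write $\cL_\cpt$ for the dense subspace of
compactly supported elements. Norms and inner products without subscript are
those of $L^2$ over $K\sqcup X_c$.

Let $\cH$ consist of the $v\in\cL$ whose restrictions to $K$ and to~$X_c$ are of
class~$H^1$, and whose two traces on $\pa X_c$ have the same Fourier
coefficients for $j\notin J$. It contains $\Pi H^1(X,\bundle)$. For $j\in J$ let
$\gamma_jv$ be the $j$-th coefficient of the trace of $v|_K$ on~$\pa K$. We set
\[
 \norm v_\cH^2\coloneqq\norm{\nabla v}^2+\norm v^2
 +\sum_{j\in J}\kappa_j\abs{\gamma_jv}^2\,,
\]
where $\nabla v$ is taken separately on $K$ and~$X_c$. The trace maps $H^1(K)$
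boundedly to $H^{1/2}(\pa K)$. Hence this norm is equivalent to the $H^1$-norm,
$\cH$ is a Hilbert space, $\gamma\coloneqq(\gamma_j)\colon\cH\to\ell^2(J)$ is
bounded, and
\begin{equation}\label{eq:gammaj}
 \norm{\gamma_j^*\gamma_j}_1\lesssim\ang{\kappa_j}^{-1}\,.
\end{equation}
Sections supported in a collar of $\pa K$ in~$K$ show that the $\gamma_j$ are
linearly independent. Let $\iota\colon\cH\to\cL$ be the inclusion and
$T\coloneqq\iota^*\iota$.

\begin{lemma}\label{lem:weyl}
We have $T\in\cS_p$ for every $p>1$.
\end{lemma}

\begin{proof}
For each $M\in\N$ we find $O(M^2)$ linear conditions on $v\in\cH$ which imply
$\norm v^2\lesssim M^{-2}\norm{\nabla v}^2$. Since $(Tv,v)_\cH=\norm v^2$, the
min-max principle then shows that $T$ is compact with $k$-th eigenvalue
$O(1/k)$.

On~$K$ we require orthogonality to the Neumann eigensections with eigenvalue at
most~$M^2$. There are $O(M^2)$ of these by Weyl's bound, which reduces to the
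scalar case on cutting $K$ into finitely many triangles over which $\bundle$ is
trivial.

In a cusp we put $y=e^r$. The two integrands to be compared are then
$y^{-2}\abs v^2\,dx\,dy$ and $(\abs{\pa_xv}^2+\abs{\pa_yv}^2)\,dx\,dy$. As $v$
has no constant term, $\int\abs v^2dx\lesssim\int\abs{\pa_xv}^2dx$. So the
region $y\ge M$ needs no condition. For $1\le m<M$ we divide
$[0,1]\times[m,m+1]$ into $\lceil M/m\rceil^2$ squares of side at most $m/M$ and
require $v$ to have Euclidean mean zero on each. The Poincar\'e inequality and
$y\ge m$ give the estimate on each square. The number of squares is at most
$\sum_m4M^2/m^2=O(M^2)$.
\end{proof}

We now define $A(s)\colon\cH\to\cH$ by
\begin{equation}\label{eq:form}
 (A(s)v,\tilde v)_\cH\coloneqq(\nabla v,\nabla\tilde v)-s(1-s)(v,\tilde v)
 +\sum_{j\in J}n_j(s)\,\gamma_jv\,\overline{\gamma_j\tilde v}\,.
\end{equation}
In other words, $A(s)=\id-Z(s)+B(s)$ with
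\[
 Z(s)\coloneqq\bigl(1+s(1-s)\bigr)T\,,\qquad
 B(s)\coloneqq\sum_{j\in J}\bigl(n_j(s)-\kappa_j\bigr)\gamma_j^*\gamma_j\,.
\]
On any disc, all but finitely many $n_j$ are holomorphic. By
Lemma~\ref{lem:stirling}, \eqref{eq:gammaj} and~\eqref{eq:count}, the family $B$
is therefore meromorphic with values in~$\cS_1$, its principal parts have finite
rank, and
\begin{equation}\label{eq:Bbound}
 \norm{B(s)}_1\lesssim_\delta\ang s^2\sum_{j\in J}\ang{\kappa_j}^{-2}
 \lesssim\ang s^2\qquad\text{if $\operatorname{dist}(s,\ResF)\ge\delta$}\,.
\end{equation}
Since the $\gamma_j$ are linearly independent, $\deg_{s_0}A$ is the sum of the
pole orders of the $n_j$ at~$s_0$. That is,
\begin{equation}\label{eq:degA}
 \deg_{s_0}A=m_{X_f,\chi}(s_0)\,.
\end{equation}
From~\eqref{eq:wronski} we obtain
\begin{equation}\label{eq:jump}
 A(s)-A(1-s)=(2s-1)\,\gamma^*\beta(s)\beta(1-s)\gamma\,.
\end{equation}
All $n_j(2)$ are positive, so $A(2)$ is injective by~\eqref{eq:form}. Being a
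compact perturbation of the identity, it is invertible. By the meromorphic
Fredholm theorem \cite[Appendix~C]{DZ}, $A(s)^{-1}$ is meromorphic on~$\C$ with
principal parts of finite rank.

\begin{lemma}\label{lem:green}
Let $s\notin\ResF$. Suppose that $u\in H^2_\loc(X,\bundle)$ satisfies
$\Pi u\in\cH$ and $(\Delta-s(1-s))u=f\in\cL$. Then
\[
 A(s)\Pi u=\iota^*f+\gamma^*\bigl(u_j'(0)+n_j(s)u_j(0)\bigr)_{j\in J}\,.
\]
\end{lemma}

\begin{proof}
The sequence on the right is in $\ell^2(J)$ by the trace theorem. Let $v\in\cH$
have compact support; such sections are dense in~$\cH$. We integrate by parts
on~$K$ and on~$X_c$. The boundary terms with $j\notin J$ cancel, and hence
\[
 (f,v)=(\nabla u,\nabla v)-s(1-s)(u,v)
 -\sum_{j\in J}u_j'(0)\,\overline{\gamma_jv}\,.
\]
By the orthogonality of the modes, we may replace $u$ by $\Pi u$ in both inner
products. It remains to compare with~\eqref{eq:form}, using
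$\gamma_j\Pi u=u_j(0)$.
\end{proof}

Let $f\in\cL_\cpt$, $\Rea s>1$, $s\notin\frac12\Z$ and $u=R(s)f$. Then
$u\in H^1\cap H^2_\loc$. For $j\in J$, the coefficient $u_j$
solves~\eqref{eq:ode} and lies in $L^2(h\,dr)$, so it is a multiple of~$w_j(s)$.
Thus $u_j'(0)+n_j(s)u_j(0)=0$, and Lemma~\ref{lem:green} gives
\begin{equation}\label{eq:resolvent}
 \Pi R(s)f=\iota A(s)^{-1}\iota^*f\,,\qquad f\in\cL_\cpt\,.
\end{equation}
Both sides are meromorphic with values in $L^2_\loc$, so this identity holds on
all of~$\C$.

\subsection{Resolvent at a Resonance}

\begin{prop}\label{prop:mult}
For every $s_0\in\C$ we have $\rank\res_{s_0}A^{-1}=m_{X,\chi}(s_0)$. If
$s_0\ne1/2$, then also
\begin{equation}\label{eq:degAinv}
 \deg_{s_0}A^{-1}=m_{X,\chi}(s_0)\,.
\end{equation}
\end{prop}

\begin{proof}
Let $m\coloneqq m_{X,\chi}(s_0)$. Let $R_k$ and $C_k$ be the coefficients of
$(s-s_0)^{-k-1}$ in $R(s)$ and $A(s)^{-1}$, and choose $n\ge1$ such that both
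vanish for $k\ge n$. By~\eqref{eq:resolvent},
\begin{equation}\label{eq:coeff}
 \Pi R_k=\iota C_k\iota^*\qquad\text{on $\cL_\cpt$}\,.
\end{equation}
The map $\iota$ is injective, and so $\iota^*\cL_\cpt$ is dense in~$\cH$.
Therefore the factors $\iota$ and $\iota^*$ do not affect ranks.

On $C_c^\infty(X,\bundle)$, the operator $R(s)$ is a left and a right inverse of
$\Delta-s(1-s)$, by continuation. For any polynomial~$G$ it follows that
\begin{equation}\label{eq:poly}
 G(\Delta)R(s)\equiv G\bigl(s(1-s)\bigr)R(s)\equiv R(s)G(\Delta)
\end{equation}
modulo holomorphic families of differential operators.

Write $R_0=\sum_{i=1}^m\phi_i\,(\,\cdot\,,\psi_i)_{L^2(X)}$ with linearly
independent families $(\phi_i)$ and $(\psi_i)$ in $L^2_\loc$. Let
$\lambda_0\coloneqq s_0(1-s_0)$. Taking residues in~\eqref{eq:poly} for
$G(\lambda)=(\lambda-\lambda_0)^n$, we find
\[
 (\Delta-\lambda_0)^n\phi_i=0\,,\qquad(\Delta-\overline{\lambda_0})^n\psi_i=0\,.
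\]
These equations are elliptic with analytic coefficients, so the lifts of
$\phi_i$ and~$\psi_i$ to~$\h$ are real-analytic. Hence both families remain
linearly independent when restricted to~$K$. Since $\cL_\cpt$ contains
$L^2(K,\bundle)$, the operator $\Pi R_0|_{\cL_\cpt}$ has rank~$m$.
By~\eqref{eq:coeff}, $\rank C_0=m$.

If $s_0\ne1/2$, then $s(1-s)$ is a local coordinate at~$s_0$. So we can choose
$G$ with $G(s(1-s))=s-s_0+O((s-s_0)^n)$. Now~\eqref{eq:poly} implies
\[
 R_{k+l}=G(\Delta)^kR_0\,G(\Delta)^l\qquad\text{on $C_c^\infty(X,\bundle)$}\,.
\]
Thus the Hankel matrix $(R_{k+l})_{k,l<n}$ factors through~$R_0$. It has rank at
most~$m$ on test sections, and by continuity on $L^2_\cpt$.
By~\eqref{eq:coeff}, the matrix $(C_{k+l})$ has rank at most~$m$ as well. As it
contains the block~$C_0$, its rank is exactly~$m$. In view
of~\eqref{eq:hankel}, this proves~\eqref{eq:degAinv}.
\end{proof}

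\subsection{Resolvent at $s=1/2$}
Let $Q\colon\ker A(\frac12)\to\ell^2(J)$ be the restriction of
$\beta(\frac12)\gamma$ to the finite-dimensional space $\ker A(\frac12)$.

\begin{lemma}\label{lem:half}
The map $Q$ is injective, and $A(s)^{-1}$ has at most a simple pole at~$1/2$,
with residue $(Q^*Q)^{-1}\oplus0$. Consequently, $\rank Q=m_{X,\chi}(1/2)$,
and~\eqref{eq:degAinv} also holds for $s_0=1/2$.
\end{lemma}

\begin{proof}
All $\beta_j(1/2)$ are positive, so $Qv=0$ implies $\gamma v=0$. Then $v$ has no
jump across~$\pa K$ and belongs to $H^1(X,\bundle)$. Testing~\eqref{eq:form}
with $\Pi\varphi$ for $\varphi\in C_c^\infty(X,\bundle)$ shows that
$(\Delta-\frac14)v=0$. Hence $v$ is real-analytic. It vanishes on
$X_f\neq\emptyset$, so $v=0$.

The numbers $n_j(1/2)$ are real, so $A(1/2)$ is self-adjoint.
Differentiating~\eqref{eq:jump} gives
$A'(\frac12)=\gamma^*\beta(\frac12)^2\gamma$. We apply~\eqref{eq:schur} to $F=A$
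and $H_1=\ker A(\frac12)$. At $s=1/2$, the block $A_{22}$ is invertible and the
other three blocks vanish. Therefore
\[
 A_{11}-A_{12}A_{22}^{-1}A_{21}
 =(s-\tfrac12)\,Q^*Q+O\bigl((s-\tfrac12)^2\bigr)\,,
\]
and inverting~\eqref{eq:schur} gives the claim on the pole. At a simple pole the
degree equals the rank of the residue. So the last assertion follows from the
first part of Proposition~\ref{prop:mult}.
\end{proof}

\section{Scattering Determinant}\label{sec:det}

We first express the scattering matrix through $A(s)^{-1}$ and deduce
Theorem~\ref{thm:B}. We then factorize the determinant of~$A(s)$ and prove
Theorem~\ref{thm:A}.

\subsection{Scattering Matrix}

\begin{prop}\label{prop:S}
For all $s$ outside a discrete subset of~$\C$ we have
\[
 S_{X,\chi}(s)=S_0(s)+(2s-1)\,\beta(s)\gamma A(s)^{-1}\gamma^*\beta(s)\,.
\]
\end{prop}

\begin{proof}
Let $s\notin\ResX\cup\ResF\cup(1-\ResF)\cup\frac12\Z$ be such that $A(s)$ is
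invertible. Let $\psi$ and $u$ be as in~\eqref{eq:defS}, and set
$\phi\coloneqq S_{X,\chi}(s)\psi$. For $j\in J$, the coefficient $u_j$ is a
linear combination of $w_j(1-s)$ and~$w_j(s)$. Since $2s\notin\Z$, the
expansions at infinity of the two terms in~\eqref{eq:defS} have no exponent in
common. Comparing their leading coefficients gives
\begin{equation}\label{eq:modes}
 u_j=\psi_j\,w_j(1-s)+\phi_j\,w_j(s)\,.
\end{equation}
In a cusp, $u$ grows at most polynomially in $y=e^r$. Its coefficients with
$j\notin J$ are therefore multiples of $\sqrt y\,K_{s-1/2}(\kappa_jy)$. As for
any automorphic form, it follows that $\Pi u$ and its gradient decay
exponentially in~$y$. Hence $\Pi u\in\cH$. By \eqref{eq:modes}
and~\eqref{eq:wronski},
\[
 u_j'(0)+n_j(s)u_j(0)=\frac{n_j(s)-n_j(1-s)}{\beta_j(1-s)}\,\psi_j
 =(2s-1)\beta_j(s)\psi_j\,.
\]
So Lemma~\ref{lem:green} yields $\Pi u=(2s-1)A(s)^{-1}\gamma^*\beta(s)\psi$. On
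the other hand, \eqref{eq:modes} at $r=0$ reads
\[
 \phi_j=-\frac{\beta_j(s)}{\beta_j(1-s)}\,\psi_j+\beta_j(s)\,\gamma_j\Pi u\,.
\]
Together with~\eqref{eq:S0}, this is the claimed formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:half}, the right hand side in Proposition~\ref{prop:S} is
holomorphic at~$1/2$, with value $-\id+2Q(Q^*Q)^{-1}Q^*$. Hence
$P=Q(Q^*Q)^{-1}Q^*$ is the orthogonal projection onto the range of~$Q$. This
range has dimension $m_{X,\chi}(1/2)$ and consists of smooth sections. It is the
fixed space of $S_{X,\chi}(1/2)=2P-\id$.
\end{proof}

\subsection{Relative Scattering Determinant}
By Lemmas~\ref{lem:detbound} and~\ref{lem:weyl},
\[
 D(s)\coloneqq\det\bigl(e^{Z(s)}A(s)\bigr)
\]
is well-defined. It is meromorphic on~$\C$, and $D(2)\neq0$.

\begin{prop}\label{prop:D}
There is a polynomial $q_0$ of degree at most~$2$ such that
$\ProdF D=e^{q_0}\ProdX$.
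\end{prop}

\begin{proof}
The factor $e^{Z(s)}$ is entire and invertible. So Lemma~\ref{lem:GS},
\eqref{eq:degA} and~\eqref{eq:degAinv} give
\[
 \ord_{s_0}D=\deg_{s_0}A^{-1}-\deg_{s_0}A=m_{X,\chi}(s_0)-m_{X_f,\chi}(s_0)
\]
for every $s_0\in\C$. Thus $\ProdF D$ is entire with zero multiset~$\ResX$. By
Hadamard's theorem, it suffices to show that its order is at most~$2$.

By~\eqref{eq:count}, there is $\delta>0$ such that every interval $[k,k+1]$,
$k\in\N$, contains a number $t_k$ at distance at least~$\delta$ from all
integers and all~$\kappa_j$. By~\eqref{eq:resF}, the boundary of the square
$\{\abs{\Rea s},\abs{\Ima s}\le t_k\}$ has distance at least~$\delta$
from~$\ResF$. Let $1<p\le2$. On this boundary, Lemma~\ref{lem:detbound},
Lemma~\ref{lem:weyl} and~\eqref{eq:Bbound} yield
\[
 \log\abs{D(s)}\le\norm{B(s)}_1+2\bigl(\norm{B(s)}_1+\norm{Z(s)}_p\bigr)^p
 \le C_p\,k^{2p}\,.
\]
Since $\ProdF$ has order at most~$2$, a bound of the same form holds for
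$\log\abs{\ProdF D}$. It extends to the whole square by the maximum principle.
As $p>1$ can be taken arbitrarily close to~$1$, the order is at most~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Outside a discrete set, Proposition~\ref{prop:S} and~\eqref{eq:S0} give
\[
 S_0(s)^{-1}S_{X,\chi}(s)
 =\id-(2s-1)\,\beta(1-s)\gamma A(s)^{-1}\gamma^*\beta(s)\,.
\]
The factor $\beta(1-s)\gamma$ is of trace class, so we may move it to the right
inside the determinant. Using~\eqref{eq:jump} and then $Z(1-s)=Z(s)$, we obtain
\begin{align*}
 \tau_{X,\chi}(s)
 &=\det\bigl(\id-(2s-1)A(s)^{-1}\gamma^*\beta(s)\beta(1-s)\gamma\bigr)\\
 &=\det\bigl(A(s)^{-1}A(1-s)\bigr)=\frac{D(1-s)}{D(s)}\,.
\end{align*}
By Proposition~\ref{prop:D},
\[
 \tau_{X,\chi}(s)=e^{q_0(1-s)-q_0(s)}\,\frac{\ProdX(1-s)}{\ProdX(s)}\,
 \frac{\ProdF(s)}{\ProdF(1-s)}\,.
\]
If $q_0(s)=c_0+c_1s+c_2s^2$, then the exponent equals $-(c_1+c_2)(2s-1)$.
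\end{proof}

\end{document}
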